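\documentclass[12pt,reqno]{amsart}
\usepackage[textheight=22cm,textwidth=16.6cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Stable solutions to $p$-Laplace equations: a short proof]
{A short proof of the interior regularity of stable solutions to
$p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stable solutions of $-\Delta_pu=f(u)$ in a ball of $\R^n$, with
$f\in C^1$ nonnegative. Cabr\'e, Miraglio, and Sanch\'on bounded their
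$W^{1,p+\gamma}$ norm in every dimension, and their $C^\alpha$ norm when
$n<p+4p/(p-1)$ and $n<5p$, in terms of the $L^1$ norm alone.

We give a short and direct proof of their theorem, which treats all $p>1$ at
once. The compactness argument and the interpolation inequalities of the
original proof are replaced by a single use of the equation, tested with a
truncation of $u$ times a radial cut-off. The proof also covers the borderline
case $n=5p$ when $p<2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p>1$, let $f\in C^1(\R)$, and let $B_1$ be the unit ball of $\R^n$. This
paper is about a priori estimates for the equation
\begin{equation}\label{eq}
-\Delta_pu=-\diver\big(|\nabla u|^{p-2}\nabla u\big)=f(u)\qquad\text{in }B_1 .
\end{equation}
As in \cite{CMS}, a \emph{regular solution} is a weak solution
$u\in W^{1,p}(B_1)$ for which $f(u)$ is bounded. Regular solutions are of class
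$C^1$ (see Remark~\ref{rmk_reg}), and hence the set
$G:=\{x\in B_1:\nabla u(x)\neq0\}$ is open. In $G$ we define
\[
\nu:=\frac{\nabla u}{|\nabla u|},\qquad
A:=|\nabla u|^{p-2}\big(I+(p-2)\,\nu\otimes\nu\big),
\]
and we consider the bilinear form of the linearized equation,
\[
Q(\xi,\varphi):=\int_G\big\{A\nabla\xi\cdot\nabla\varphi-f'(u)\,\xi\varphi\big\}\,dx .
\]
We call $u$ \emph{stable} if
\begin{equation}\label{stab}
Q(\xi,\xi)\geq0\qquad\text{for every Lipschitz function $\xi$ with compact
support in $G$.}
\end{equation}
The definition in \cite{CMS} asks for the same inequality in a larger space of
test functions. Thus, a solution which is stable in that sense satisfies
\eqref{stab}.

For $p=2$, the question of whether stable solutions are bounded goes back to
Crandall and Rabinowitz~\cite{CR}. After the results in low dimensions of
Nedev~\cite{N} and Cabr\'e~\cite{C10}, among others, it was settled for
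nonnegative $f$ by Cabr\'e, Figalli, Ros-Oton, and Serra~\cite{CFRS}, who proved
an interior H\"older estimate in the optimal range $n\leq9$.

For general $p$, Garc\'ia-Azorero, Peral, and Puel \cite{GP,GPP} treated the
exponential nonlinearity. They obtained boundedness for $n<p+4p/(p-1)$, and
showed that $\log|x|^{-p}$ is a singular stable solution in all other
dimensions. The same range was reached for radial solutions and general $f$
in~\cite{CCS}, and smaller ranges without symmetry in \cite{San,CasSa,Mi}.
Cabr\'e, Miraglio, and Sanch\'on~\cite{CMS} then extended the interior estimates
of \cite{CFRS} to the $p$-Laplacian, reaching the optimal range for $p\geq2$.

The central step of both \cite{CFRS} and \cite{CMS} is to control the gradient of
the solution by its radial derivative, and it is done by contradiction and
compactness. For the Laplacian, direct arguments are now available.
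Cabr\'e~\cite{Crad,Cquant} deduced a radial Poincar\'e inequality for
superharmonic functions from an estimate for harmonic ones. Other proofs of such
inequalities appear in the work of Huang, Zhou, and Zou~\cite{HZZ}, who also
remove the sign condition on $f$ when $p=2$, and in \cite[Lemma~6.2]{Bd}, where
superharmonicity is tested with products of radial and angular functions. For
$p\neq2$ we know of no proof without compactness. In particular, the recent
extension of \cite{CMS} to variable coefficients by Luo~\cite{Luo} adapts the
same compactness argument.

Our purpose is to give a direct proof, valid for every $p>1$, which is short
enough to be presented in full in a few pages.

\subsection{Main result}
We prove the following form of \cite[Theorem~1.1]{CMS}. For $n=1$, the exponent
$n/(n-1)$ is understood to be $\infty$.

\begin{theorem}\label{thm}
Let $p>1$, let $f\in C^1(\R)$ be nonnegative, and let $u$ be a stable regular
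solution of \eqref{eq} in $B_1\subset\R^n$.

Then,
\begin{equation}\label{main_grad}
\|\nabla u\|_{L^{\frac{np}{n-1}}(B_{1/2})}\leq C\|u\|_{L^1(B_1)}
\end{equation}
and
\begin{equation}\label{main_lap}
\|\Delta_{p+1}u\|_{L^1(B_{1/2})}\leq C\|u\|^p_{L^1(B_1)} .
\end{equation}
If moreover
\begin{equation}\label{dim}
n<p+\frac{4p}{p-1}\qquad\text{and}\qquad n\leq5p,
\end{equation}
then
\begin{equation}\label{main_holder}
\|u\|_{C^\alpha(\overline B_{1/2})}\leq C\|u\|_{L^1(B_1)} .
\end{equation}
The constants $C$ and $\alpha\in(0,1)$ depend only on $n$ and $p$.
\end{theorem}

Estimate \eqref{main_grad} is the $L^{p+\gamma}$ bound of \cite{CMS}, with
$\gamma=p/(n-1)$. For $p\geq2$, condition \eqref{dim} reduces to the optimal one,
$n<p+4p/(p-1)$. For $p<2$ it reduces to $n\leq5p$, while \cite{CMS} assumes
$n<5p$. We make no claim about the dimensions $5p<n<p+4p/(p-1)$.

In the statement of \cite{CMS}, the right-hand side of \eqref{main_lap} appears
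without the power~$p$. This is a misprint, since the power is forced by
homogeneity: the functions $\lambda(1-|x|^{p/(p-1)})$, $\lambda>0$, are stable
solutions with $f$ a positive constant, and for them the left-hand side is a
positive multiple of $\lambda^p$. The form \eqref{main_lap} is the one that the
argument in \cite{CMS} gives, as is also noted in \cite{Luo}.

\subsection{Main ingredients in the proof}
We use the notation
\[
r:=|x|,\qquad w:=|\nabla u|^p,\qquad s:=\nu\cdot\frac{x}{|x|},
\]
with $s:=0$ where it is not defined. Thus $|s|\leq1$, and the radial derivative
of $u$ is $u_r=s|\nabla u|$. For $k>0$, $T_k(t):=\max\{-k,\min\{t,k\}\}$ is the
truncation at height $k$. We fix a radial function
$\zeta\in C_c^\infty(B_{3/4})$ with $0\leq\zeta\leq1$ and $\zeta=1$ in $B_{1/2}$.
Constants denoted by $C$ depend only on $n$ and $p$, and those denoted by $C_\e$
depend also on $\e$. We often use that, for $\lambda>0$ and
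$B_\rho(y)\subset B_1$, the function $\lambda u(y+\rho\,\cdot)$ is again a stable
regular solution in $B_1$, with nonlinearity
$\lambda^{p-1}\rho^pf(\cdot/\lambda)$.

The main new point is the inequality
\begin{equation}\label{intro_trunc}
\int_{B_{1/2}\cap\{|u-c|<k\}}|\nabla u|^p\,dx
\leq Ck\int_{B_1}|\nabla u|^{p-2}|u_r|\,dx\qquad(c\in\R,\ k>0),
\end{equation}
which is obtained by testing $-\Delta_pu\geq0$ with $(k-T_k(u-c))\zeta$. Testing
with truncations is classical for equations with measure data \cite{BG}. What
matters here is that $\zeta$ is radial, so that only $u_r$ appears on the right.
The remaining set $\{|u-c|\geq k\}$ is small for large $k$, and by higher
integrability it carries little energy. In this way \eqref{intro_trunc} controls
the energy both by the radial derivative and by $\|u\|_{L^1}$. It replaces the
compactness argument of \cite{CMS}, together with the Hessian estimates, the
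comparison principle, and the weak Harnack inequality on which that argument
rests. It also replaces the interpolation inequalities of \cite{CMS}. Since no
doubling assumption is involved, the H\"older estimate follows by a plain
summation over dyadic balls.

The two test functions that we use in the stability inequality are the known
ones. The first, $|\nabla u|\eta$, is due to Sternberg and Zumbrun~\cite{SZ} and,
for the $p$-Laplacian, to Farina, Sciunzi, and Valdinoci~\cite{FSV}. The second,
$(x\cdot\nabla u)\,r^{(p-n)/2}\zeta$, is that of \cite{CFRS,CMS}. We treat both
with one lemma, in which a truncation keeps the test function away from the
critical set. As a result, the weighted second derivative estimate of Damascelli
and Sciunzi~\cite{DS}, on which \cite{CMS} relies, is not needed.

Higher integrability comes from the Sobolev inequality applied to
$|\nabla u|^{p-1}\nabla u$, with no analysis of level sets. The required
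$W^{1,1}$ bound is not new. It is implicit in the proof of
\cite[Lemma~3.2]{CMS}, which follows \cite{CFRS}, and it appears as a weighted
Hessian bound in \cite[Theorem~1.2]{Luo}. For $p=2$, the exponent in
\eqref{main_grad} is found in~\cite{HZZ}.

All these estimates are proved below. We take from the literature only the
classical qualitative regularity recalled in Remark~\ref{rmk_reg} and the
inequalities of Sobolev, Poincar\'e, and Morrey.

\subsection{Structure of the paper}
Section~\ref{sec_key} contains the two consequences of stability, and
Section~\ref{sec_higher} the higher integrability of the gradient. In
Section~\ref{sec_radial} we prove \eqref{intro_trunc} and the two energy bounds
that follow from it. The proof of Theorem~\ref{thm} is completed in
Section~\ref{sec_interior}.

\section{The key lemma}\label{sec_key}

Stability will be used only through the next lemma, in which $f$ may have any
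sign.

\begin{lemma}\label{lem_key}
Let $u$ be a stable regular solution of \eqref{eq}.

Then, for every Lipschitz function $\eta$ with compact support in $B_1$,
\begin{equation}\label{geom}
\int_Gw\,|D\nu|^2\eta^2\,dx\leq C\int_{B_1}w\,|\nabla\eta|^2\,dx .
\end{equation}
If moreover $n>p$ and \eqref{dim} holds, then
\begin{equation}\label{rad}
\int_{B_{1/2}}r^{p-n}\,w\,s^4\,dx\leq C\int_{B_1}w\,dx .
\end{equation}
\end{lemma}

\begin{remark}\label{rmk_reg}
A weak solution of $-\Delta_pu=g$ with $g$ bounded belongs to
$C^{1,\vartheta}_{\rm loc}$ for some $\vartheta>0$; see \cite{DiB,T}. Moreover,
every regular solution of \eqref{eq} is $C^2$ in $G$. Indeed, near a point of $G$
its difference quotients solve uniformly elliptic linear equations in divergence
form, with uniformly H\"older coefficients and uniformly bounded right-hand
sides. By the Schauder estimate \cite[Theorem~8.32]{GT}, they are bounded in
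$C^{1,\vartheta}$. These facts are used only qualitatively. By mollification, the
weak form of \eqref{eq} holds for all Lipschitz test functions with compact
support in $B_1$.
\end{remark}

Both inequalities of Lemma~\ref{lem_key} come from the following statement.

\begin{lemma}\label{lem_test}
Let $u$ be a stable regular solution of \eqref{eq}. Let
$v\in C(B_1)\cap C^1(G)$ vanish in $B_1\setminus G$, and let $g\in C(G)$ be such
that
\begin{equation}\label{lin}
Q(v,\varphi)=-\int_Gg\varphi\,dx\qquad\text{for every Lipschitz $\varphi$ with
compact support in $G$.}
\end{equation}
Let $\eta$ be Lipschitz with compact support in $B_1$, and assume that
$gv\eta^2$ is bounded below.

Then,
\[
\int_Ggv\,\eta^2\,dx\leq\int_Gv^2A\nabla\eta\cdot\nabla\eta\,dx .
\]
\end{lemma}

\begin{proof}
Set $v_\e:=v-T_\e(v)$. The functions $v_\e\eta$ and $v_\e\eta^2$ are Lipschitz
and supported in $\{|v|\geq\e\}\cap\supp\eta$, a compact subset of $G$. Since
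$\nabla v_\e=\one_{\{|v|>\e\}}\nabla v$ a.e., we have
\[
A\nabla(v_\e\eta)\cdot\nabla(v_\e\eta)
=A\nabla v\cdot\nabla(v_\e\eta^2)+v_\e^2A\nabla\eta\cdot\nabla\eta .
\]
Hence, \eqref{stab} gives
\[
0\leq Q(v_\e\eta,v_\e\eta)=Q(v,v_\e\eta^2)
+\int_Gv_\e^2A\nabla\eta\cdot\nabla\eta\,dx
+\int_Gf'(u)(v-v_\e)v_\e\eta^2\,dx .
\]
We now use \eqref{lin}, $|v_\e|\leq|v|$, and $|v-v_\e|\leq\e$ to get
\[
\int_Ggv_\e\eta^2\,dx\leq\int_Gv^2A\nabla\eta\cdot\nabla\eta\,dx
+\e\int_{B_1}|f'(u)v|\,\eta^2\,dx .
\]
The last integral is finite. As $v_\e$ lies between $0$ and $v$, the functions
$gv_\e\eta^2$ are uniformly bounded below, and we conclude by Fatou's lemma as
$\e\downarrow0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_key}]
Let $\varphi$ be Lipschitz with compact support in $G$. Near its support, the
translates of $u$ solve \eqref{eq}, and the dilations $u^\lambda(x):=u(\lambda x)$
solve $-\Delta_pu^\lambda=\lambda^pf(u^\lambda)$. Since $u\in C^2(G)$, we may
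differentiate the weak forms of these equations with respect to the parameter.
This gives
\begin{equation}\label{jacobi}
Q(u_{x_i},\varphi)=0\qquad\text{and}\qquad
Q(x\cdot\nabla u,\varphi)=p\int_Gf(u)\varphi\,dx .
\end{equation}

\medskip
\textbf{Step 1.} We prove \eqref{geom}. In the first identity of \eqref{jacobi},
replace $\varphi$ by $\nu_i\varphi$ and sum over $i$. Since
$u_{x_i}=|\nabla u|\nu_i$ and $\sum_i\nu_i\nabla\nu_i=0$, we find
\[
Q(|\nabla u|,\varphi)=-\int_Gg\varphi\,dx,\qquad\text{where}\quad
g:=|\nabla u|\sum_iA\nabla\nu_i\cdot\nabla\nu_i\geq0 .
\]
Now \eqref{geom} follows from Lemma~\ref{lem_test} with $v=|\nabla u|$, because
the eigenvalues of $|\nabla u|^2A$ lie between $\min\{1,p-1\}\,w$ and
$\max\{1,p-1\}\,w$.

\medskip
\textbf{Step 2.} Let $\eta=\eta(r)$ be radial and Lipschitz, with compact support
in $B_1$, and set $a:=n-p$. We claim that
\begin{equation}\label{rad_eta}
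\int_{B_1}w\,\Big\{a\eta^2+2(1-ps^2)\,r\eta\eta'
-\big(1+(p-2)s^2\big)s^2(r\eta')^2\Big\}\,dx\leq0 .
\end{equation}
By \eqref{jacobi}, Lemma~\ref{lem_test} applies to
$v=x\cdot\nabla u=rs|\nabla u|$ and $g=-pf(u)$. It yields
\begin{equation}\label{half1}
-p\int_{B_1}f(u)\,v\eta^2\,dx
\leq\int_{B_1}w\,\big(1+(p-2)s^2\big)s^2(r\eta')^2\,dx .
\end{equation}
To eliminate $f$ we need one half of the Pohozaev identity. The identity is known
for $C^1$ solutions \cite{DMS}, and this half follows at once from convexity.
Indeed, test \eqref{eq} with $p(u^\lambda-u)\eta^2$, for $\lambda>1$ close
to~$1$. Using
$p|\nabla u|^{p-2}\nabla u\cdot\nabla(u^\lambda-u)\leq|\nabla u^\lambda|^p-|\nabla u|^p$
and a change of variables, we get
\[
\begin{split}
p\int_{B_1}f(u)(u^\lambda-u)\eta^2\,dx
&\leq\int_{B_1}w\,\big\{\lambda^{-a}\eta^2(r/\lambda)-\eta^2(r)\big\}\,dx\\
&\qquad+p\int_{B_1}(u^\lambda-u)|\nabla u|^{p-2}\nabla u\cdot\nabla(\eta^2)\,dx .
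\end{split}
\]
We divide by $\lambda-1$ and let $\lambda\downarrow1$. By dominated convergence,
\begin{equation}\label{half2}
p\int_{B_1}f(u)\,v\eta^2\,dx
\leq-\int_{B_1}w\,\big\{a\eta^2+2(1-ps^2)\,r\eta\eta'\big\}\,dx .
\end{equation}
The sum of \eqref{half1} and \eqref{half2} is \eqref{rad_eta}.

\medskip
\textbf{Step 3.} We prove \eqref{rad}. Our hypotheses say that $0<a\leq4p$ and
$a(p-1)<4p$. In \eqref{rad_eta} we take $\eta=\max\{r,\delta\}^{-a/2}\zeta$, with
$0<\delta<1/2$. The expression in braces is positive in $B_\delta$, and it is
bounded in $B_1\setminus B_{1/2}$ independently of $\delta$. In
$B_{1/2}\setminus B_\delta$ we have $r\eta'=-a\eta/2$, and the expression equals
\[
a\,r^{-a}s^2\Big\{(1-s^2)\Big(p-\frac a4\Big)+s^2\Big(p-\frac{a(p-1)}4\Big)\Big\}
\geq a\Big(p-\frac{a(p-1)}4\Big)r^{-a}s^4 .
\]
The constant on the right is positive, and \eqref{rad} follows by letting
$\delta\downarrow0$.
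\end{proof}

\section{Higher integrability}\label{sec_higher}

Inequality \eqref{geom} controls the derivatives of the direction of $\nabla u$.
The equation and the sign of $f$ allow us to control those of its modulus as
well.

\begin{lemma}\label{lem_higher}
Let $u$ be a stable regular solution of \eqref{eq}, with $f\geq0$.

Then, $V:=|\nabla u|^{p-1}\nabla u=w\nu$ belongs to $W^{1,1}_{\rm loc}(B_1)$, and
\begin{equation}\label{higher}
\|w\|_{L^{\frac n{n-1}}(B_{1/2})}+\|\Delta_{p+1}u\|_{L^1(B_{1/2})}
\leq C\|V\|_{W^{1,1}(B_{1/2})}\leq C\int_{B_{3/4}}w\,dx .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We compute in $G$, writing $\partial_\nu=\nu\cdot\nabla$ and
$p'=p/(p-1)$. By the symmetry of the Hessian,
$\nabla|\nabla u|=D^2u\,\nu=\partial_\nu(|\nabla u|\nu)$. Therefore,
\[
\nabla w=(\partial_\nu w)\,\nu+p\,w\,\partial_\nu\nu .
\]
Equation \eqref{eq} reads $-\diver(w^{1/p'}\nu)=f(u)$. Expanding it and
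multiplying by $p'|\nabla u|$, we find
\[
\partial_\nu w=-p'\big(f(u)|\nabla u|+w\diver\nu\big).
\]
Since $V=w\nu$, these two identities give, in $G$,
\begin{align}
|DV|&\leq C\big(f(u)|\nabla u|+w|D\nu|\big),\label{DV}\\
\diver V&=-p'f(u)|\nabla u|-(p'-1)\,w\diver\nu .\label{divV}
\end{align}

\medskip
\textbf{Step 2.} We show that the critical set does not contribute to $DV$. By
\eqref{geom} and the Cauchy--Schwarz inequality, $\one_G\,w|D\nu|$ is locally
integrable in $B_1$, and by \eqref{DV} so is $\one_G|DV|$. Each component $h$ of
$V$ is continuous in $B_1$ and vanishes outside $G$. Hence, the functions
$h-T_\e(h)$ are locally Lipschitz in $B_1$. As $\e\downarrow0$ they converge
uniformly to $h$, and their gradients $\one_{\{|h|>\e\}}\nabla h$ converge in
$L^1_{\rm loc}(B_1)$ to $\one_G\nabla h$ (recall that $\nabla h=0$ a.e.\ in
$G\cap\{h=0\}$). Thus $V\in W^{1,1}_{\rm loc}(B_1)$, and $DV=0$ a.e.\ in
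$B_1\setminus G$.

\medskip
\textbf{Step 3.} Let $E:=\int_{B_{3/4}}w\,dx$. From \eqref{geom} with
$\eta=\zeta$ and the Cauchy--Schwarz inequality, we have
$\int_Gw|D\nu|\zeta^2\,dx\leq CE$. By Step 2 we may multiply \eqref{divV} by
$\zeta^2$ and integrate by parts, which gives
\[
p'\int_{B_1}f(u)|\nabla u|\,\zeta^2\,dx
=\int_{B_1}V\cdot\nabla(\zeta^2)\,dx-(p'-1)\int_Gw\,(\diver\nu)\,\zeta^2\,dx
\leq CE .
\]
Now \eqref{DV} yields $\int_{B_1}|DV|\zeta^2\,dx\leq CE$, and the second
inequality in \eqref{higher} follows. The first one is the Sobolev inequality,
since $w=|V|$ and $\Delta_{p+1}u=\diver V$.
\end{proof}

\section{The radial derivative controls the gradient}\label{sec_radial}

The next lemma bounds the energy, up to a small error, in two ways: by the $L^1$
norm of the solution, and by the quantity that appears in \eqref{rad}.

\begin{lemma}\label{lem_radial}
Let $u$ be a stable regular solution of \eqref{eq}, with $f\geq0$.

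Then, for every $\e>0$,
\begin{equation}\label{byL1}
\int_{B_{1/2}}w\,dx\leq\e\int_{B_1}w\,dx+C_\e\|u\|^p_{L^1(B_1)}
\end{equation}
and
\begin{equation}\label{byrad}
\int_{B_{1/2}}w\,dx\leq\e\int_{B_1}w\,dx+C_\e\int_{B_1}w\,s^4\,dx .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $u$ is not constant and, by homogeneity, that
$\int_{B_1}w\,dx=1$. Let $c$ be the mean of $u$ in $B_1$, and set
\[
M:=\|u-c\|_{L^1(B_1)}>0,\qquad J:=\int_{B_1}|\nabla u|^{p-1}|s|\,dx .
\]
The Poincar\'e and H\"older inequalities give $M\leq C$ and $J\leq C$.

Given $k>0$, we test \eqref{eq} with $\varphi:=(k-T_k(u-c))\zeta$, which satisfies
$0\leq\varphi\leq2k$. Since $f\geq0$ and $\zeta$ is radial,
\[
0\leq\int_{B_1}f(u)\varphi\,dx
=-\int_{\{|u-c|<k\}}w\zeta\,dx
+\int_{B_1}\big(k-T_k(u-c)\big)|\nabla u|^{p-1}s\,\zeta'(r)\,dx .
\]
Hence we obtain \eqref{intro_trunc}, that is,
\[
\int_{B_{1/2}\cap\{|u-c|<k\}}w\,dx\leq CkJ .
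\]
On the other hand, the set $\{|u-c|\geq k\}$ has measure at most $M/k$. By
H\"older's inequality and Lemma~\ref{lem_higher},
\[
\int_{B_{1/2}\cap\{|u-c|\geq k\}}w\,dx\leq C(M/k)^{1/n}.
\]
We add the two bounds and choose $k$ so that this last term equals $\e/2$. The
result is
\begin{equation}\label{MJ}
\int_{B_{1/2}}w\,dx\leq\frac\e2+C_\e MJ .
\end{equation}

It remains to estimate $MJ$. For every $t>0$ we have
\[
M\leq t+t^{1-p}M^p\qquad\text{and}\qquad
|\nabla u|^{p-1}|s|\leq t|\nabla u|^{p-1}+t^{p-1}+t^{-4}ws^4 .
\]
The second inequality is checked by considering the cases $|s|\leq t$,
$|\nabla u|\leq t$, and $\min\{|s|,|\nabla u|\}>t$. Using $J\leq C$ and
$M\leq2\|u\|_{L^1(B_1)}$ with the first inequality, and $M\leq C$ with the second,
we get
\[
MJ\leq Ct+Ct^{1-p}\|u\|^p_{L^1(B_1)}\qquad\text{and}\qquad
MJ\leq C(t+t^{p-1})+Ct^{-4}\int_{B_1}ws^4\,dx .
\]
We insert these bounds in \eqref{MJ} and take $t$ small, depending only on $n$,
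$p$, and $\e$. This proves \eqref{byL1} and \eqref{byrad}.
\end{proof}

\section{Interior estimates}\label{sec_interior}

We now remove the error terms in Lemma~\ref{lem_radial}. In \eqref{byL1} this is
done with the absorption argument of Simon~\cite{Si}, which we reproduce. In
\eqref{byrad} it is done by summing over dyadic scales.

\begin{proof}[Proof of Theorem~\ref{thm}]
\textbf{Step 1.} We show that, in every dimension,
\begin{equation}\label{energy}
\int_{B_{7/8}}w\,dx\leq C\|u\|^p_{L^1(B_1)} .
\end{equation}
Together with Lemma~\ref{lem_higher}, this gives \eqref{main_grad} and
\eqref{main_lap}.

Let $\beta:=np+p-n>0$ and
\[
S:=\sup\Big\{\rho^\beta\int_{B_{\rho/2}(y)}w\,dx\ :\ B_\rho(y)\subset B_1\Big\},
\]
which is finite because $u\in W^{1,p}(B_1)$. If $B_{2R}(z)\subset B_1$, then
\eqref{byL1} applied to $u(z+R\,\cdot)$ gives
\[
R^\beta\int_{B_{R/2}(z)}w\,dx
\leq\e R^\beta\int_{B_R(z)}w\,dx+C_\e\|u\|^p_{L^1(B_1)}
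\leq\e S+C_\e\|u\|^p_{L^1(B_1)} .
\]
Given $B_\rho(y)\subset B_1$, we cover $B_{\rho/2}(y)$ by $N=N(n)$ balls
$B_{\rho/8}(z)$ with $z\in B_{\rho/2}(y)$, and use this bound in each of them with
$R=\rho/4$. We obtain $S\leq4^\beta N\big(\e S+C_\e\|u\|^p_{L^1(B_1)}\big)$.
Choosing $\e$ with $4^\beta N\e=1/2$, we conclude that
$S\leq C\|u\|^p_{L^1(B_1)}$. This implies \eqref{energy}, by covering $B_{7/8}$
with balls of radius $1/16$ centered in $B_{7/8}$.

\medskip
\textbf{Step 2.} Assume \eqref{dim}. We claim that, for some $\alpha\in(0,1)$
depending only on $n$ and $p$,
\begin{equation}\label{decay}
\int_{B_\rho}w\,dx\leq C\rho^{\,n-p+p\alpha}\int_{B_1}w\,dx
\qquad\text{for all }\rho\in(0,1].
\end{equation}
If $n\leq p$, this holds with $\alpha=1/p$, since Lemma~\ref{lem_higher} and
H\"older's inequality give $\int_{B_\rho}w\,dx\leq C\rho\int_{B_1}w\,dx$.

Let now $n>p$, and define
\[
D_j:=2^{j(n-p)}\int_{B_{2^{-j}}}w\,dx\qquad\text{for }j\geq0 .
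\]
The series $\sum_jD_j$ converges, because $w$ is bounded near the origin. Applying
\eqref{byrad} to $u(2^{-j}\,\cdot)$ with $\e=2^{p-n-1}$, we have
\[
D_{j+1}\leq\frac12D_j+C\,2^{j(n-p)}\int_{B_{2^{-j}}}ws^4\,dx .
\]
We sum over $j\geq1$. Since
$\sum_{j\geq1}2^{j(n-p)}\one_{B_{2^{-j}}}\leq Cr^{p-n}\one_{B_{1/2}}$, estimate
\eqref{rad} yields
\[
\frac12\sum_{j\geq1}D_j\leq D_1+C\int_{B_{1/2}}r^{p-n}ws^4\,dx\leq CD_0 .
\]
Thus $\sum_{j\geq0}D_j\leq C_0D_0$, for some $C_0\geq2$ depending only on $n$ and
$p$. The same bound for $u(2^{-k}\,\cdot)$ says that the tails
$\Sigma_k:=\sum_{j\geq k}D_j$ satisfy
\[
\Sigma_k\leq C_0D_k=C_0(\Sigma_k-\Sigma_{k+1})\qquad\text{for all }k\geq0 .
\]
Defining $\alpha\in(0,1)$ by $2^{-p\alpha}=1-1/C_0$, we get
$\Sigma_{k+1}\leq2^{-p\alpha}\Sigma_k$. Therefore
$D_k\leq\Sigma_k\leq C_0\,2^{-kp\alpha}D_0$, which proves \eqref{decay}.

\medskip
\textbf{Step 3.} We deduce \eqref{main_holder}. Let $B_\rho(y)\subset B_{3/4}$ and
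$R:=\rho+1/8$, so that $B_R(y)\subset B_{7/8}$. From H\"older's inequality,
\eqref{decay} applied to $u(y+R\,\cdot)$, and \eqref{energy}, we obtain
\[
\int_{B_\rho(y)}|\nabla u|\,dx\leq K\rho^{\,n-1+\alpha},\qquad\text{where}\quad
K:=C\|u\|_{L^1(B_1)} .
\]
Morrey's theorem \cite[Theorem~7.19]{GT} states that, if this bound holds for all
balls contained in a domain, then $\osc_{B_\rho(y)}u\leq C(n,\alpha)K\rho^\alpha$
for all such balls. Any two distinct points of $\overline B_{1/2}$ are the
endpoints of a diameter of a ball contained in $B_{3/4}$. Hence
$[u]_{C^\alpha(\overline B_{1/2})}\leq C\|u\|_{L^1(B_1)}$. Finally,
\[
\sup_{B_{1/2}}|u|\leq\osc_{B_{1/2}}u+|B_{1/2}|^{-1}\|u\|_{L^1(B_1)}
\leq C\|u\|_{L^1(B_1)},
\]
and the proof is complete.
\end{proof}

\end{document}
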